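\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\D}{\mathcal D}
\newcommand{\Nil}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ph}{Phase}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Quantum complex simple Lie groups for non-real deformation parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

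\begin{abstract}
We deform the complex simple Lie groups of all Dynkin types into locally compact quantum groups for parameters \(q=e^{\hbar}\), \(|q|<1\), with \(\hbar\) non-real and subject to So\l tan's integrality condition. Such deformations were previously known only in rank one. The maximal unipotent subgroup is first realised as a braided quantum group over an abelian group with a non-symmetric \(R\)-matrix. Its bosonisation is a higher rank quantum ``\(az+b\)'' group with explicit Haar weights, and its multiplicative unitary is an ordered product of quantum exponential functions. A central quotient of the Drinfeld double then deforms the adjoint group.
\end{abstract}

\maketitle

\section{Introduction}

The quantum ``\(az+b\)'' groups of Woronowicz and So\l tan \cite{W01,S05} are generated by normal operators \(K,a\) with
\begin{equation}\label{eq:azb}
 Ka=q^2aK,\quad Ka^*=a^*K,\quad \Delta(K)=K\otimes K,\quad \Delta(a)=a\otimes1\dotplus K\otimes a .
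\end{equation}
Here \(\dotplus\) is the closure of the sum. To make this sum normal, the spectra are confined to the closure of a subgroup \(\Gamma\subset\C^\times\). So\l tan's construction covers \(q=e^\hbar\) with
\begin{equation}\label{eq:par}
 \re\hbar<0,\qquad \im\hbar^{-1}=N/2\pi,\qquad N\in2\Z\setminus\{0\}.
\end{equation}
Then \(\Gamma\cong\R\times\Z/N\) consists of logarithmic spirals. The same group underlies complex Chern--Simons theory at level \(N\) \cite{AK}.

The classical ``\(az+b\)'' group is the Borel subgroup of \(\mathrm{PGL}(2,\C)\), and doubling a quantum ``\(az+b\)'' group gives a quantum \(\mathrm{GL}(2,\C)\) \cite{P02,PS}. This raises the question whether complex simple groups of higher rank have deformations of the same kind. To our knowledge no example with non-real \(\hbar\) was known. We show that the answer is positive in every type.

Let \(\mathfrak g\) be a complex simple Lie algebra with simple roots \(\alpha_i\), \(i\in I\). Put \(d_i=(\alpha_i,\alpha_i)/2\), normalised so that \(d_i=1\) for the shortest roots, and put \(d=\max d_i\). We assume \eqref{eq:par} for all \(d_i\hbar\), which means \(2d\mid N\). Write \(\Gamma_{d_i}\) for the group attached to \(d_i\hbar\).

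The usual Drinfeld--Jimbo relations conflict with the spectral condition. Let \(i,j\) be adjacent nodes with \(d_i\ge d_j\). The Weyl form of the relations \(K_jE_i=q^{(\alpha_i,\alpha_j)}E_iK_j\) and \(K_jE_i^*=E_i^*K_j\) makes \(\Ph K_j\) conjugate \(E_i\) into \(q^{-d_i/2}E_i\). But \(q^{-d_i/2}\notin\Gamma_{d_i}\).

The remedy comes from Rahaman and Roy \cite{RR}. For complex \(q\), they restored the normality of the comultiplication of \(\mathrm E_q(2)\) by twisting the tensor product with an \(R\)-matrix on the dual of the circle, and then bosonised. We replace the circle by \(T=\prod_i\Gamma_{d_i}\), order \(I\), and use the \(R\)-matrix given by
\begin{equation}\label{eq:c}
 c_{ii}=d_i,\qquad c_{ij}=(\alpha_i,\alpha_j)\quad(i<j),\qquad c_{ij}=0\quad(i>j).
\end{equation}
We have \(c_{ij}+c_{ji}=(\alpha_i,\alpha_j)\), so the algebraic effect is a multiparameter twist as in \cite{Re}. Both \(d_i\) and \(d_j\) divide \(c_{ij}\), so the braiding respects all spectral conditions.

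Our first main result is Theorem~\ref{the:B}. It gives a locally compact quantum group generated by a representation of \(T\) and normal operators \(E_i\), which obey the quantum Serre relations and
\begin{equation}\label{eq:rel}
 K_iE_j=q^{2c_{ij}}E_jK_i,\quad K_iE_j^*=E_j^*K_i,\quad \Delta(E_i)=E_i\otimes1\dotplus K_i\otimes E_i .
\end{equation}
The second is Theorem~\ref{the:G}, which passes from this quantum Borel group to the adjoint group of \(\mathfrak g\). Taking products covers semisimple \(\mathfrak g\). The word ``deformation'' refers to generators and relations; we do not study classical limits.

The established higher rank complex quantum groups are the doubles of compact quantum groups for real \(q\) \cite{PW,VY}. They have scaling constant one, whereas our Borel groups do not. The closest work to ours concerns totally positive parts of split \emph{real} groups at \(|q|=1\). Following work of Ip (see \cite{Ip}), De Commer, Schrader, Shapiro and Voigt \cite{DSSV} treated type \(A\). De Commer, Janssens and Malfait \cite{DJM} then treated the classical types. As in \cite{DJM}, we use Feigin's realisation \cite{B} of the \(E_i\) and rely on two properties: the \(E_i\) generate the whole quantum torus, and the reduced word can be changed. In \cite{DJM} the first property is left open for \(F_4\) and \(E_8\), and the second for \(G_2\). Their form sums of positive operators are not available for normal operators, so we need different analytic arguments. The description of braid moves by conjugation with quantum dilogarithms goes back to Fock and Goncharov \cite{FG06,FG09}.

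Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mut} proves the analytic lemma which controls sums of normal operators. Section~\ref{sec:words} applies it to twisted tensor products indexed by words, with the case \(G_2\) deferred to Appendix~\ref{sec:G2}. The braided group and its bosonisation are built in Section~\ref{sec:boson}, and the double is treated in Section~\ref{sec:double}.

\section{Preliminaries}\label{sec:prelim}

Quantum groups are locally compact quantum groups in the von Neumann algebraic sense \cite{KV}. Embeddings of von Neumann algebras are normal and unital.

\subsection{Quantum ``\(az+b\)'' groups}
Write \(q^z=e^{\hbar z}\) and \(\Gamma=\{q^z: z\in\Z+\ii\R\}\), so that \(\overline\Gamma=\Gamma\cup\{0\}\). Since \(\re(2\pi\ii/\hbar)=-N\), we have \(-1\in\Gamma\). For the same reason, a real \(s\) satisfies \(q^s\in\Gamma\) only if \(s\in\Z\). For \(z,w\in\Z+\ii\R\) put
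\[
 \chi(q^z,q^w)=e^{\ii\im(\hbar zw)},\qquad \vartheta(q^z)=e^{\ii\im(\hbar z^2)/2}.
\]
Both are well defined, and \(\chi\) identifies \(\Gamma\) with its dual. We have \(\chi(\gamma,q)=\Ph\gamma\) and \(\chi(\gamma,q^{\ii t})=|\gamma|^{\ii t}\).

The quantum exponential function is the continuous unimodular function on \(\overline\Gamma\) given by
\[
 \Phi(\gamma)=\overline{\Pi(\gamma)}/\Pi(\gamma),\qquad \Pi(z)=\prod_{k\ge0}(1+q^{2k+1}z).
\]
It equals \(F_q(q\gamma)\) in the notation of \cite{S05}. Expansion at \(0\) shows that the functions \(z\mapsto\Phi(\gamma z)\), \(\gamma\in\Gamma\), separate the points of \(\overline\Gamma\).

A \emph{\(q^2\)-pair} \((S,R)\) consists of injective normal operators with spectra in \(\overline\Gamma\) such that \(\chi(S,\gamma)\chi(R,\gamma')=\chi(\gamma,\gamma')\chi(R,\gamma')\chi(S,\gamma)\).

\begin{theorem}[\cite{S05,W03}; see {\cite[Section 1]{PS}}]\label{the:rk1}\leavevmode
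\begin{enumerate}
\item For a \(q^2\)-pair \((S,R)\), the operator \(R\dotplus S\) is normal with spectrum in \(\overline\Gamma\), and
\[
 \Phi(R\dotplus S)=\Phi(R)\Phi(S),\qquad \Phi(S)\Phi(R)=\Phi(R)\Phi(qRS)\Phi(S).
\]
\item The type \textup I factor generated by a \(q^2\)-pair \((K,a)\) is a quantum group under \eqref{eq:azb}, with right Haar weight \(\Tr(|a|^2\,\cdot)\). Its regular representation is quasi-equivalent to \(\Phi(a\otimes F)\chi(K\otimes1,1\otimes\hat K)\) for a \(q^2\)-pair \((\hat K,F)\).
\end{enumerate}
\end{theorem}

For \(r\in\{1,d\}\), let \(\Gamma_r,\chi_r,\Phi_r\) be the objects attached to \(r\hbar\). Then \(\Gamma_r=\{\gamma^r:\gamma\in\Gamma\}\) and \(\chi_r(x,\gamma^r)=\chi(x,\gamma)\). Since \(2d\mid N\), the group \(C_d\) of \(d\)-th roots of unity lies in \(\Gamma\). Its annihilator is \(\Gamma_d\), and \(\vartheta^d=1\) on \(C_d\).

\subsection{Weyl families}
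Let \(\Lambda\) be a lattice with an integral skew form \(\eps\) and a basis \((e_k)\). Suppose each \(e_k\) has a \emph{type} \(r_k\in\{1,d\}\) which divides \(\eps(e_k,\cdot)\). Call the integral combinations of the vectors \((d/r_k)e_k\) \emph{long}.

A \emph{Weyl family} consists of injective normal operators \(X_v\), \(v\in\Lambda\), with spectra in \(\overline\Gamma\), and in \(\overline\Gamma_d\) for long \(v\). The unitaries \(U_v(\gamma)=\chi(X_v,\gamma)\) are required to satisfy
\begin{equation}\label{eq:weyl}
\begin{aligned}
 U_v(\gamma)U_w(\gamma')&=\chi(\gamma,\gamma')^{\eps(v,w)}U_w(\gamma')U_v(\gamma),\\
 U_v(\gamma)U_w(\gamma)&=\vartheta(\gamma)^{\eps(v,w)}U_{v+w}(\gamma).
\end{aligned}
\end{equation}
The family is determined by the \(X_{e_k}\). As \(\vartheta^d=1\) on \(C_d\), the spectral condition for long vectors follows from the one for the basis. So Weyl families are the projective representations of \(\prod_k\Gamma/C_{r_k}\) with a fixed cocycle.

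Let \(\W(\Lambda)\) be the twisted group von Neumann algebra, with its Plancherel trace \(\Tr\). A lattice isomorphism that preserves \(\eps\) and the long vectors induces an isomorphism of these algebras, which preserves \(\Tr\) up to a scalar. If it reverses \(\eps\) instead, it induces an anti-isomorphism.

A \emph{monomial} is an operator \(cX_v\) with \(c\in\C^\times\), and we write \(\eps(cX_v,c'X_w)=\eps(v,w)\). A \emph{Laurent polynomial} is a finite sum of monomials. We view it as an operator on \(\D=\bigcap_v\Dom X_v\), and a bar denotes its closure. \emph{In writing Laurent polynomials we multiply by the commutative rule \(X_vX_w:=X_{v+w}\).} Where confusion could arise, the operator product is written \(\circ\).

\begin{lemma}\label{lem:dom}\leavevmode
\begin{enumerate}
\item For finite \(V\subset\Lambda\), the space \(\D\) is dense in \(\bigcap_{v\in V}\Dom X_v\) for the joint graph norm. It is invariant under all \(X_v\) and \(X_v^*\). On \(\D\) we have \(X_v\circ X_w=q^{\eps(v,w)}X_{v+w}\) and \(X_v\circ X_w^*=X_w^*\circ X_v\).
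\item Let \(Y_1,\dots,Y_n\) be closures of Laurent polynomials and let \(p\) be a noncommutative polynomial. Suppose \(p(Y)|_\D\) has a normal closure \(Z\). Then \(Z\) is also the closure of \(p(Y)\) on its natural domain. In particular, \(Z\) is affiliated with the von Neumann algebra generated by the \(Y_k\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Average \(\prod_k|X_{e_k}|^{\ii t_k}\xi\) against a Gaussian approximate identity in \(t\). By \eqref{eq:weyl}, the averages are entire for every group \(|X_v|^{\ii t}\). They converge to \(\xi\) in the graph norm of each \(X_v\) whose domain contains \(\xi\). On the averages, the relations follow by continuing \eqref{eq:weyl} analytically from \(\gamma=q^{\pm1+\ii t}\) to \(t=-\ii\). They extend to \(\D\) because the operators are closed.

(2) Since \(Z\) is normal, \(\D\) is also a core for \(Z^*\). On \(\D\), both \(Z^*\) and \(p(Y)^*\) agree with the formal adjoint of \(p(Y)\). Hence \(Z^*\subset p(Y)^*\), and so \(p(Y)\subset Z\).
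\end{proof}

\section{Conjugation by the quantum exponential function}\label{sec:mut}

\begin{lemma}\label{lem:mut}
Let \(r\in\{1,d\}\) and let \(x\) be a monomial with spectrum in \(\overline\Gamma_r\). Let \(f_0,f_+,f_-\) be Laurent polynomials whose monomials \(m\) satisfy \(\eps(m,x)=0,\ r,\ -r\), respectively. Put
\[
 P=f_0+f_++f_-(1+x),\qquad P'=f_0+f_+(1+x)+f_- .
\]
Then \(\Phi_r(x)^*\,\overline{P}\,\Phi_r(x)=\overline{P'}\).
\end{lemma}

We write \(P'=\mu_x(P)\). Thus \(\mu_x\) multiplies each monomial \(m\) by \((1+x)^{\eps(m,x)/r}\).

\begin{proof}
The argument for \(r=d\) is the one for \(r=1\) with \(\hbar\) replaced by \(d\hbar\), so let \(r=1\). We may assume that \(f_+\) or \(f_-\) is nonzero. Then \(|x|\) is unitarily equivalent to all its positive multiples, so it has no eigenvalues.

For a function \(f\) on \(\Gamma\), let \(f^{(s)}(\gamma)\) be the value at \(t=-\ii s\) of the analytic continuation of \(t\mapsto f(\gamma q^{\ii t})\). Suppose these continuations are holomorphic and uniformly bounded on \(|\im t|\le1\). Let \(m\) be a monomial with \(e=\eps(m,x)\in\{0,\pm1\}\). Then \(|m|^{\ii t}f(x)=f(q^{\ii et}x)|m|^{\ii t}\), and \(\Ph m\) conjugates \(x\) to \(q^ex\). Continuation to \(t=-\ii\) gives
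\begin{equation}\label{eq:shift}
 f(x)\xi\in\Dom m,\qquad m\,f(x)\xi=f^{(e)}(q^ex)\,m\xi\qquad(\xi\in\D).
\end{equation}

We have \(\Phi^{(s)}(\gamma)=\overline{\Pi(q^{-s}\gamma)}/\Pi(q^s\gamma)\). Therefore
\begin{equation}\label{eq:feq}
 \Phi^{(1)}(q\gamma)=(1+q\gamma)\Phi(\gamma),\qquad \Phi^{(-1)}(q^{-1}\gamma)=(1+q^{-1}\gamma)^{-1}\Phi(\gamma).
\end{equation}
The zeros of \(\Pi\) lie in \(\Gamma\), so \(\Phi^{(s)}\) has no zeros or poles for \(s\notin\Z\). It has none for \(s=0\), where it is unimodular. By \eqref{eq:feq}, the region \(|s|\le3/2\) contains just one simple zero and one simple pole, at \(\gamma=-1\) and \(s=\pm1\).

Next we bound the growth. The product formula gives \(|\Pi(z)|\le e^{C(1+\log^2|z|)}\). It also gives \(|\Pi(z)|\ge c>0\) when \(z\in q^{1/2}\Gamma\) or \(|z|\in|q|^{2\Z}\). Indeed, for such \(z\) all factors stay away from zero, and only boundedly many have \(1/2<|q^{2k+1}z|<2\). Apply the maximum principle on the parallelograms bounded by \(s=\pm3/2\) and \(|q^{\pm s}\gamma|\in|q|^{2\Z}\). We obtain
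\[
 |\Phi^{(s)}(\gamma)|^{\pm1}\le e^{C'\log^2|\gamma|}\qquad\text{for \(|s|\le1\) and \(\gamma\) outside a compact set.}
\]

Put \(\theta=|\im\hbar|>0\) and \(y=\log|\gamma|\), and define
\[
 g_n(\gamma)=\exp\Bigl(-\frac{\cosh(y/\theta)}{n}\Bigr)\,\frac{y^2+\theta^2}{y^2+(\theta+1/n)^2}.
\]
The function \(g_n^{(s)}\) is obtained by replacing \(y\) with \(y+\ii s\im\hbar\). For \(|s|\le1\) it is bounded by \(1\) and decays doubly exponentially in \(y\). It vanishes at \(y=0\), \(s=\pm1\), and elsewhere it tends to \(1\) as \(n\to\infty\). Hence \eqref{eq:shift} applies to \(f=g_n\Phi^{\pm1}\), and \(g_n^{(e)}(q^ex)\to1\) strongly.

Let \(\xi\in\D\) and \(\xi_n=(g_n\Phi)(x)\xi\). By \eqref{eq:shift} and Lemma~\ref{lem:dom}(1), \(\xi_n\in\Dom\overline P\). On \(\D\) we have \(mx=q^e\,x\circ m\). So \eqref{eq:shift} and \eqref{eq:feq} give
\begin{align*}
 \overline P\xi_n={}&g_n(x)\Phi(x)f_0\xi+g_n^{(1)}(qx)\Phi(x)\bigl(f_+(1+x)\bigr)\xi\\
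 &+g_n^{(-1)}(q^{-1}x)\Phi(x)f_-\xi .
\end{align*}
Letting \(n\to\infty\) yields \(\Phi(x)\overline{P'}\subset\overline P\Phi(x)\). The same argument with \(g_n\Phi^{-1}\) yields \(\Phi(x)^*\overline P\subset\overline{P'}\Phi(x)^*\).
\end{proof}

\section{Twisted tensor products indexed by words}\label{sec:words}

Let \(\bi=(i_1,\dots,i_m)\) be a word in \(I\). Let \(\Lambda_\bi\) have basis vectors \(e_k\) of type \(d_{i_k}\) and \(l_i\) of type \(d_i\), where \(1\le k\le m\) and \(i\in I\). Define
\[
 \eps(e_{k'},e_k)=c_{i_{k'}i_k}\quad(k<k'),\qquad \eps(l_i,e_k)=d_i\delta_{ii_k},\qquad \eps(l_i,l_j)=0 .
\]
Put \(M_\bi=\W(\Lambda_\bi)\) and \(\kappa_i=\sum_j(c_{ij}/d_j)l_j\), and set
\[
 a_k=X_{e_k},\qquad K_i=X_{\kappa_i},\qquad u_t=\prod_i\chi_{d_i}(X_{l_i},t_i)\quad(t\in T).
\]
Then \(u_ta_ku_t^*=t_{i_k}a_k\) and \(\eps(K_i,a_k)=c_{ii_k}\), and \(K_i\) has spectrum \(\overline\Gamma_{d_i}\).

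The \(a_k\) generate a subalgebra \(\Nil_\bi\), and \(M_\bi=\Nil_\bi\rtimes T\). The algebra \(\Nil_\bi\) is the twisted tensor product of the commutative algebras \(L^\infty(\Gamma_{d_{i_k}})\), for the bicharacter of \(\hat T\) defined by \eqref{eq:c}. Thus \(\Nil_{\bi\bj}=\Nil_\bi\boxtimes\Nil_\bj\) for a concatenation \(\bi\bj\).

Bosonisation turns \(\boxtimes\) into \(\otimes\). There is an embedding \(\pi\colon M_{\bi\bj}\to M_\bi\otimes M_\bj\) with
\begin{equation}\label{eq:pi}
 u_t\mapsto u_t\otimes u_t,\qquad a_k\mapsto a_k\otimes1\quad(k\le m),\qquad a_{m+k}\mapsto K_{j_k}\otimes a_k .
\end{equation}
Indeed, these formulas preserve \(\eps\), and they identify the underlying group with a closed subgroup complemented by the copy \(\{u_t\otimes1\}\) of \(T\).

Give \(a_k\) the weight \(\alpha_{i_k}\). A monomial of weight zero in \(a_p,\dots,a_{p'}\) commutes with \(u_t\) and with all \(a_k\) for \(k\notin[p,p']\). Define
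\[
 E_i=\overline{\textstyle\sum_{k:\,i_k=i}a_k}.
\]

\begin{lemma}\label{lem:normal}
If \(i\) occurs in \(\bi\), then \(E_i\) is normal with spectrum \(\overline\Gamma_{d_i}\). There is an embedding \(\iota_i\colon M_{(i)}\to M_\bi\) with \(u_t\mapsto u_t\) and \(a_1\mapsto E_i\).
\end{lemma}

\begin{proof}
Let \(a_k\) and \(a_{k'}\), with \(k<k'\), be the last two summands, and put \(x=a_{k'}/a_k\). Then \(\eps(a_k,x)=-d_i\), and \(x\) commutes with the earlier summands and with \(u_t\). So \(\mu_x\) deletes \(a_{k'}\). Repeating this, we conjugate \(E_i\) to its first summand.
\end{proof}

Call an embedding \(M_\bi\to M_\bj\) \emph{canonical} if it sends \(u_t\mapsto u_t\) and \(E_i\mapsto E_i\) for all \(t\) and \(i\).

\begin{proposition}\label{prop:moves}\leavevmode
\begin{enumerate}
\item If \(\bj\) arises from \(\bi\) by doubling a letter, there is a canonical embedding \(M_\bi\to M_\bj\).
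\item If \(\bj\) arises from \(\bi\) by a braid move, there is a canonical isomorphism \(M_\bi\cong M_\bj\) which preserves \(\Tr\) up to a scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
Every \(x\) used below has weight zero and involves only the letters being changed. The other summands of the \(E_i\) therefore belong to \(f_0\) in Lemma~\ref{lem:mut}, and we omit them.

(1) Let \(a_k,a_{k+1}\) belong to the doubled letter and put \(x=a_{k+1}/a_k\). Include \(M_\bi\) in \(M_\bj\) by omitting \(a_{k+1}\), and conjugate by \(\Phi_{d_{i_k}}(x)\).

(2) Orthogonal letters are exchanged by relabelling. Otherwise let the subword be \((i,j,i,\dots)\), of length \(n\in\{3,4,6\}\), with variables \(a_1,\dots,a_n\). Since the move can be inverted, we may assume \(d_i\le d_j\). Put \(a=a_1\), \(b=a_2\) and \(z_k=a_{k+2}/a_k\). The only nonzero values of \(\eps(a_{k'},z_k)\) are
\begin{equation}\label{eq:z}
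 \eps(a_k,z_k)=\eps(a_{k+2},z_k)=-d_{i_k},\qquad \eps(a_{k+1},z_k)=-(\alpha_i,\alpha_j).
\end{equation}
For \(n=3,4,6\), respectively, let
\[
 y=z_1,\qquad y=z_1^2z_2,\qquad y=z_1^3z_2^2z_3^3z_4 .
\]
By \eqref{eq:z}, we have \(\eps(a,y)=(\alpha_i,\alpha_j)\), \(\eps(b,y)=d_j\), and \(\eps(a_k,y)=0\) for \(2<k<n\). Hence \((by,a_1,\dots,a_{n-1})\) has the weights and commutation relations of the word \((j,i,j,\dots)\). It spans the same lattice, with the same long vectors.

It remains to find a unitary in \(\Nil_\bi\) which commutes with the \(u_t\) and conjugates the old sums to the new ones. For \(n=3\), the map \(\mu_y\) with \(r=d_i\) sends \((a(1+y),b)\) to \((a,b(1+y))\). For \(n=4\), we take \(r=2,1,2\) in turn:
\begin{align*}
 \bigl(a(1+z_1),\,b(1+z_2)\bigr)&\xrightarrow{\mu_{z_2}}\bigl(a(1+z_1+z_1z_2),\,b\bigr)\\
 &\xrightarrow{\mu_{z_1z_2}}\bigl(a(1+z_1+y),\,b\bigr)
 \xrightarrow{\mu_y}\bigl(a(1+z_1),\,b(1+y)\bigr).
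\end{align*}
The case \(n=6\) is proved in Appendix~\ref{sec:G2}.
\end{proof}

\section{Braided unipotent groups and their bosonisations}\label{sec:boson}

\subsection{The von Neumann algebra}
Let \(\rho\) be the half sum of the positive roots. For a reduced word \(\bi\) of a Weyl group element \(w\), put \(w_k=s_{i_k}\cdots s_{i_m}\) and \(w_{m+1}=1\). Define the monomial
\begin{equation}\label{eq:D}
 D_\bi=a_1^{n_1}\cdots a_m^{n_m},\qquad n_k=\langle\alpha_{i_k}^\vee,w_{k+1}\rho\rangle>0 .
\end{equation}
Note that \(n_m=1\).

\begin{proposition}\label{prop:gen}
If \(\bi\) is reduced, the \(E_i\) generate \(\Nil_\bi\). Moreover, there is a noncommutative polynomial \(p\), depending only on \(w\), such that \(p(E)\) is a nonzero multiple of \(D_\bi\) on \(\D\).
\end{proposition}

\begin{proof}
Let \(\mathbf f\) be Lusztig's algebra over \(\C\), with generators \(\theta_i\) and the quantum Serre relations \cite[Chapter 1]{L}. It has a braided comultiplication, with \(\theta_i\mapsto\theta_i\otimes1+1\otimes\theta_i\), and a bilinear form which makes the comultiplication adjoint to the product. The form is nondegenerate because \(q\) is not a root of unity \cite[8.30]{J}.

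Apply the iterated comultiplication and project the \(k\)-th factor onto \(\C[\theta_{i_k}]\). This gives Feigin's homomorphism \(\Psi\) \cite{B}. It sends \(\theta_i\) to \(\sum_{i_k=i}a_k\) in the quantum torus with the symmetric constants \((\alpha_i,\alpha_j)/2\) in place of \(c_{ij}\). The coefficient of \(a_1^{N_1}\cdots a_m^{N_m}\) in \(\Psi(f)\) is a nonzero multiple of \((f,\theta_{i_1}^{N_1}\cdots\theta_{i_m}^{N_m})\).

The difference \(c_{ij}-(\alpha_i,\alpha_j)/2\) is a skew form on weights. Passing to our constants therefore multiplies each word in the \(E_i\) by a nonzero scalar that depends only on that word. By nondegeneracy, we obtain the following. For every linear functional \(\ell\) on a weight space of \(\mathbf f\), there is a polynomial \(p\), independent of \(\bi\), such that the monomials occurring in \(p(E)\) are exactly those with \(\ell(\theta_{i_1}^{N_1}\cdots\theta_{i_m}^{N_m})\ne0\).

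Let the \(\theta_i\) act as lowering operators on the simple module of highest weight \(\rho\). Let \(v_k\) be an extremal vector of weight \(w_k\rho\), and let \(V_k\) be the subspace it generates under the raising operators. Since \(\theta_{i_k}v_k=0\), the space \(V_k\) is stable under \(\theta_{i_k}\). It also contains \(V_{k+1}\). Hence
\[
 \xi_k:=\theta_{i_k}^{N_k}\cdots\theta_{i_m}^{N_m}v_{m+1}\in V_k .
\]
Suppose \(\xi_k\) is nonzero of weight \(w_k\rho\). Then \(\xi_{k+1}\) has weight \(w_{k+1}\rho+(N_k-n_k)\alpha_{i_k}\). As \(\xi_{k+1}\in V_{k+1}\), we get \(N_k\ge n_k\). As \(w_{k+1}\rho\) is the top of its \(\alpha_{i_k}\)-string, we get \(N_k\le n_k\). So \(\xi_1\) is a nonzero multiple of \(v_1\) exactly when \(N_k=n_k\) for all \(k\).

Taking \(\ell(f)\) to be the coefficient of \(v_1\) in \(fv_{m+1}\) produces \(D_\bi\). Taking the coefficient of \(v_1\) in \(f\theta_{i_m}v_{m+1}\) produces \(D_\bi/a_m\). By Lemma~\ref{lem:dom}(2), both monomials are affiliated with the algebra generated by the \(E_i\), and hence so is \(a_m\). The same lemma applies to \(E_{i_m}-a_m\), which is normal by Lemma~\ref{lem:normal}. Induction on \(m\) finishes the proof.
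\end{proof}

\subsection{The comultiplication}
From now on \(\bi\) is a reduced word for the longest element \(w_0\). Any two such words are related by braid moves. By Propositions~\ref{prop:moves} and~\ref{prop:gen}, the algebras \(M=M_\bi\) and \(\Nil=\Nil_\bi\) are thus independent of \(\bi\), up to a unique canonical isomorphism.

Every letter \(j\) is the last letter of some reduced word for \(w_0\), and the first letter of another. So braid moves and doublings give canonical embeddings of \(M\) into \(M_{\bi\bj}\) and \(M_{\bj\bi}\), for every word \(\bj\). Composing with \eqref{eq:pi}, we get
\[
 \Delta^R_\bj\colon M\to M\otimes M_\bj,\qquad \Delta^L_\bj\colon M\to M_\bj\otimes M .
\]
Both maps are given on generators by
\begin{equation}\label{eq:cop}
 u_t\mapsto u_t\otimes u_t,\qquad E_i\mapsto E_i\otimes1\dotplus K_i\otimes E_i .
\end{equation}
Put \(\Delta=\Delta^R_\bi\). For a single letter \(j\), write \(M_j=M_{(j)}\) and \(a=a_1\). Doubling the letter gives a comultiplication \(\Delta_j\) on \(M_j\) by the same formulas.

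Any composite of these maps and \(\pi\) sends \(E_i\) to the operator \(E_i\) of a concatenated word. Identities of coassociativity type can therefore be read off on the generators, and we use them freely. In particular, \(\Delta\) is coassociative.

The canonical embedding \(M\to M_{\bi\bi}\) restricts to a \(T\)-equivariant map \(\Nil\to\Nil\boxtimes\Nil\). It sends \(E_i\) to \(j_1(E_i)\dotplus j_2(E_i)\), where \(j_1,j_2\) are the embeddings of the two factors. This is the braided unipotent group, and \((M,\Delta)\) is its bosonisation.

\subsection{The Haar weights}
Define a normal semifinite faithful weight on \(M\) by
\[
 \psi=\Tr(|D_\bi|^2\,\cdot).
\]
By Proposition~\ref{prop:gen} and Lemma~\ref{lem:dom}(2), canonical isomorphisms preserve \(D_\bi\) up to a scalar. By Proposition~\ref{prop:moves}(2), the same is then true of \(\psi\).

\begin{proposition}\label{prop:haar}
The weight \(\psi\) is right invariant.
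\end{proposition}

\begin{proof}
Fix a letter \(j\). Replacing \(l_j\) by \(\kappa_j\) in the basis of \(\Lambda_{(j)}\) splits \((M_j,\Delta_j)\) as a tensor product. One factor is the quantum ``\(az+b\)'' group for \(d_j\hbar\), generated by \((K_j,a)\). The other is the group von Neumann algebra of \(\prod_{i\ne j}\Gamma_{d_i}\). By Theorem~\ref{the:rk1}, \(\psi_j=\Tr(|a|^2\,\cdot)\) is a right Haar weight on \(M_j\).

Choose \(\bi=\bi'j\), and identify \(M\) with its image in \(M_{\bi'}\otimes M_j\) under \(\pi\). Then \(\Delta^R_j\) is the restriction of \(\id\otimes\Delta_j\). The larger algebra is the crossed product of \(M\) by \(T\), implemented by \(u_t\otimes1\). The dual action of \(\hat T\) acts on the factor \(M_j\) by left translations, so it commutes with \(\id\otimes\Delta_j\). Integrating it gives an operator valued weight \(\mathsf T\) onto \(M\) with \(\Tr\circ\mathsf T=\Tr\).

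Since \(n_m=1\), we have \(D_\bi=D'\otimes a\) for a monomial \(D'\). Hence
\[
 \psi\circ\mathsf T=\Tr(|D'|^2\,\cdot)\otimes\psi_j .
\]
Choose \(f\ge0\) in the algebra generated by the \(u_t\otimes1\) with \(\mathsf T(f)=1\). Every \(x\in M^+\) equals \(\mathsf T(y)\) for \(y=x^{1/2}fx^{1/2}\). The strong form of invariance for \(\psi_j\) \cite[Proposition 3.1]{KV} now gives
\[
 (\psi\otimes\id)\Delta^R_j(x)=(\psi\mathsf T\otimes\id)(\id\otimes\Delta_j)(y)=\psi\mathsf T(y)1=\psi(x)1 .
\]
The same computation works for positive \(x\in M\otimes\mathcal P\), where \(\mathcal P\) is any von Neumann algebra.

Finally, iterate \eqref{eq:pi} to embed \(M\) in \(M_{i_1}\otimes\dots\otimes M_{i_m}\), and call this embedding \(\pi\) again. Then
\begin{equation}\label{eq:iter}
 (\id\otimes\pi)\Delta=(\Delta^R_{i_1}\otimes\id)\cdots(\Delta^R_{i_{m-1}}\otimes\id)\Delta^R_{i_m}.
\end{equation}
Applying the previous identity \(m\) times gives \((\psi\otimes\id)\Delta(x)=\psi(x)1\).
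\end{proof}

Let \(\bi^{\mathrm{rev}}\) be the reversed word, which is again reduced for \(w_0\). Consider the map \(\Lambda_\bi\to\Lambda_{\bi^{\mathrm{rev}}}\) given by
\[
 e_k\mapsto e_{m+1-k}-\kappa_{i_k},\qquad l_i\mapsto-l_i .
\]
It preserves long vectors and reverses \(\eps\). For instance, for \(k<k'\) the images of \(e_{k'}\) and \(e_k\) pair to \(-c_{i_ki_{k'}}-c_{i_{k'}i_k}+c_{i_ki_{k'}}=-c_{i_{k'}i_k}\). We obtain an anti-automorphism \(\Theta\) of \(M\) with \(\Theta(u_t)=u_t^*\), and with \(\Theta(E_i)\) the closure of \(q^{d_i}K_i^{-1}\circ E_i\). By \eqref{eq:cop} and Lemma~\ref{lem:dom}(2),
\[
 \Delta\Theta(E_i)=\Theta(E_i)\otimes K_i^{-1}\dotplus1\otimes\Theta(E_i).
\]
Thus \((\Theta\otimes\Theta)\Delta=\Delta^{\mathrm{op}}\Theta\), and \(\psi\circ\Theta\) is left invariant. We have proved the first main result.

\begin{theorem}\label{the:B}
Let \(\mathfrak g\) be any complex simple Lie algebra, and let \(\hbar\) satisfy \eqref{eq:par} with \(2d\mid N\). Then \((M,\Delta)\) is a locally compact quantum group, with right Haar weight \(\psi\) and left Haar weight \(\psi\circ\Theta\). It is generated by the representation \(u\) of \(T\) and the normal operators \(E_i\), and \(\Delta\) is given by \eqref{eq:cop}. On \(\D\), the relations \eqref{eq:rel} hold, each \(E_i\) commutes with every \(E_j^*\), and
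\[
 (\operatorname{ad}E_i)^{1-\langle\alpha_i^\vee,\alpha_j\rangle}(E_j)=0\quad(i\ne j),\qquad(\operatorname{ad}E_i)(y)=E_iy-K_iyK_i^{-1}E_i .
\]
\end{theorem}

The relations on \(\D\) come from Lemma~\ref{lem:dom}(1) and from the homomorphism \(\Psi\) above.

\begin{remark}
Since \(w_0\rho=-\rho\), reversing \(\bi\) reverses the exponents in \eqref{eq:D}. The weight of \(D_\bi\) is \(2\rho\). Hence \(\Theta(D_\bi)=D_{\bi^{\mathrm{rev}}}/K_{2\rho}\), where \(K_{2\rho}\) is the corresponding product of the \(K_i\). The densities of the two Haar weights thus come from monomials whose pairing under \(\eps\) is \(\pm2(\rho,\rho)\). So the scaling constant is \(\exp(\pm8(\rho,\rho)\im\hbar)\ne1\).
\end{remark}

\section{The Drinfeld double and the adjoint group}\label{sec:double}

Let \((\hat M,\hat\Delta)\) be the dual quantum group, and let \(W\in M\otimes\hat M\) be the left regular representation. Then
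\[
 \Delta(x)=W^*(1\otimes x)W,\qquad(\Delta\otimes\id)W=W_{13}W_{23},\qquad(\id\otimes\hat\Delta)W=W_{13}W_{12}.
\]
For the empty word, \(M_\emptyset=L(T)=L^\infty(\hat T)\). In this picture \(K_j\) is a homomorphism \(\xi\mapsto K_j(\xi)\) from \(\hat T\) to \(\Gamma_{d_j}\).

\begin{proposition}\label{prop:dual}
The algebra \(\hat M\) is generated by a representation \(\hat u_\xi=\int_T\xi(t)\,dP(t)\) of \(\hat T\) and injective normal operators \(F_j\) with spectra in \(\overline\Gamma_{d_j}\). Put \(Y=\int u_t\otimes dP(t)\) and \(\hat K_j=\int t_j\,dP(t)\). Then, for every reduced word of \(w_0\),
\begin{equation}\label{eq:W}
 W=\Phi_{d_{i_1}}(a_1\otimes F_{i_1})\cdots\Phi_{d_{i_m}}(a_m\otimes F_{i_m})\,Y .
\end{equation}
Moreover,
\[
 \hat u_\xi F_j\hat u_\xi^*=K_j(\xi)F_j,\qquad\hat\Delta(\hat u_\xi)=\hat u_\xi\otimes\hat u_\xi,\qquad\hat\Delta(F_j)=1\otimes F_j\dotplus F_j\otimes\hat K_j .
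\]
\end{proposition}

\begin{proof}
Let \(\bj\) be empty or a single letter. We have \((\Delta\otimes\id)\Delta^R_\bj=(\id\otimes\Delta^R_\bj)\Delta\), and \(\Delta\) is ergodic. It follows that
\[
 (\Delta_\bj^R\otimes\id)W=W_{13}(V_\bj)_{23}
\]
for a unitary \(V_\bj\in M_\bj\otimes\hat M\). This unitary is a representation of \(M_\bj\), and \((\id\otimes\hat\Delta)V_\bj=(V_\bj)_{13}(V_\bj)_{12}\). From \((\Delta_\bj^R\otimes\id)\Delta=(\id\otimes\Delta^L_\bj)\Delta\) we get \(\Delta^L_\bj(x)=V_\bj^*(1\otimes x)V_\bj\). The representation \(Y:=V_\emptyset\) defines \(\hat u\).

Let \(W_j\) be the left regular representation of \(M_j\). Put \(X=(\iota_j\otimes\id)W_j\), with \(\iota_j\) from Lemma~\ref{lem:normal}. The identity \(\Delta_j^L\iota_j=(\id\otimes\iota_j)\Delta_j\) gives
\[
 X_{23}(V_j)_{12}X_{23}^*=(V_j)_{12}(W_j)_{13}.
\]
The right side is a multiple of \(W_j\) by Fell absorption, so \(V_j\) is quasi-equivalent to \(W_j\).

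By Theorem~\ref{the:rk1}(2) and the splitting of \(M_j\), we can write \(V_j=\Phi_{d_j}(a\otimes F_j)Y_j\). Here \(Y_j\) is a representation of \(\hat T\) with \(Y_j(1\otimes F_j)Y_j^*=K_j\otimes F_j\). Let \(\pi\colon M_j\to M_j\otimes M_\emptyset\) be the map \eqref{eq:pi}. Then \((\id\otimes\pi)\Delta_j^R=(\Delta_j^R\otimes\id)\Delta^R_\emptyset\), which forces \(Y_j=Y\).

By \eqref{eq:iter}, \((\pi\otimes\id)W\) is the ordered product of the \(V_{i_k}\). Moving every factor \(Y\) to the right gives \eqref{eq:W}, and hence the claim about generators. Finally, \(Y(a\otimes1)Y^*=a\otimes\hat K_j\), so
\[
 \Phi_{d_j}(a\otimes\hat\Delta(F_j))=\Phi_{d_j}(a\otimes1\otimes F_j)\,\Phi_{d_j}(a\otimes F_j\otimes\hat K_j).
\]
Theorem~\ref{the:rk1}(1) and the separation property of \(\Phi_{d_j}\) determine \(\hat\Delta(F_j)\).
\end{proof}

We use the following facts about the Drinfeld double \(\mathbb D\) \cite{BV,R15,MRW}. It is a locally compact quantum group with \(L^\infty(\mathbb D)=\hat M\otimes M\). Its group von Neumann algebra \(L\) is generated by copies of \((M,\Delta)\) and \((\hat M,\hat\Delta)\). Its regular representation is the product \(W'_{13}W_{23}\) of the regular representations of the two factors. The unitary \(W\in L\otimes L\) is an \(R\)-matrix, so that \(W\Delta(x)W^*=\Delta^{\mathrm{op}}(x)\).

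\begin{theorem}\label{the:G}
The algebra \(L\) is generated by commuting representations \(u,\hat u\) and the normal operators \(E_i,F_i\). Besides the relations in Theorem~\ref{the:B} and Proposition~\ref{prop:dual}, they satisfy
\begin{gather}
 u_tF_ju_t^*=t_j^{-1}F_j,\qquad\hat u_\xi E_i\hat u_\xi^*=K_i(\xi)^{-1}E_i,\label{eq:torus}\\
 \Phi_{d_j}(a\otimes F_j)\bigl(\delta_{ij}\,a\otimes\hat K_j\dotplus1\otimes E_i\bigr)\Phi_{d_j}(a\otimes F_j)^*=\delta_{ij}\,a\otimes K_j\dotplus1\otimes E_i.\label{eq:cross}
\end{gather}
Put \(k(\xi)=(K_i(\xi))_i\in T\). The unitaries \(z_\xi=u_{k(\xi)}\hat u_\xi\) define a closed central subgroup \(Z\cong\hat T\) of \(\mathbb D\). The quotient \(\mathbb G=\mathbb D/Z\) is a locally compact quantum group, and \eqref{eq:W} defines a unitary braiding on its representations.
\end{theorem}

\begin{proof}
Let \(\bj\) be empty or a single letter, and let \(\sigma\) be the flip. Apply \(\Delta^R_\bj\otimes\id\) to \(W\Delta(x)W^*=\Delta^{\mathrm{op}}(x)\), for \(x\in M\). Conjugate by \(W_{13}^*\) and use the \(R\)-matrix relation again. This gives
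\[
 (V_\bj)_{23}\,(\id\otimes\Delta^L_\bj)\Delta(x)\,(V_\bj)_{23}^*=(\id\otimes\sigma\Delta^R_\bj)\Delta(x).
\]
Slices of \(\Delta(M)\) are dense in \(M\). Hence \(V_\bj\Delta_\bj^L(x)V_\bj^*=\sigma\Delta_\bj^R(x)\) in \(M_\bj\otimes L\).

For empty \(\bj\), this says that \(u\) commutes with \(\hat u\), and it gives the second relation in \eqref{eq:torus}. For \(\bj=(j)\), the choice \(x=u_t\) gives the first relation in \eqref{eq:torus}, and \(x=E_i\) gives \eqref{eq:cross}.

The \(z_\xi\) are group-like and commute with all generators of \(L\). Since they are central,
\[
 (1\otimes1\otimes z_\xi)W'_{13}W_{23}=\bigl(W'(1\otimes u_{k(\xi)})\bigr)_{13}\bigl((1\otimes\hat u_\xi)W\bigr)_{23}.
\]
So translation by \(z_\xi\) acts on the factor \(M\) of \(L^\infty(\mathbb D)\) as left translation by \(\xi\). This multiplies \(u_t\) by \(\xi(t)\). By the Stone--von Neumann--Mackey theorem, \(z\) is a multiple of the regular representation of \(\hat T\). It therefore defines a closed central subgroup.

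The quotient by a closed normal subgroup is a locally compact quantum group \cite{VV}. The representations of \(\mathbb G\) are those of \(\mathbb D\) on which \(Z\) acts trivially, so they inherit the braiding.
\end{proof}

\begin{remark}
For \(i\ne j\), relation \eqref{eq:cross} says that \(E_i\) and \(F_j\) commute strongly. For \(i=j\) it is an integrated commutator relation. Its formal first order terms in \(a\) and \(a^*\) are
\[
 [E_j,F_j]=(q^{d_j}-q^{-d_j})(\hat K_j-K_j),\qquad[E_j,F_j^*]=0 .
\]
The Serre relations for the \(F_j\) are likewise obtained only in integrated form, as the independence of \eqref{eq:W} of the reduced word. We do not prove that \((M,\Delta)\) is self-dual.

Dividing by \(Z\) removes the second copy of the Cartan subgroup. What remains is \(T\), which acts on the \(E_i\) through its coordinates. So \(\mathbb G\) corresponds to the adjoint group of \(\mathfrak g\).
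\end{remark}

\appendix
\section{The braid move of type \(G_2\)}\label{sec:G2}

We complete the proof of Proposition~\ref{prop:moves}, where now \(d_i=1\) and \(d_j=3\). Put
\[
 c=az_1,\qquad z=z_2,\qquad g=z_1z_2,\qquad h=z_3,\qquad k=z_4 .
\]
Then \(cz=ag\) and \(yz=g^3h^3k\). We must conjugate the pair \((a+c+ch,\ b(1+z+zk))\) to the pair \((a+c+ch,\ b(1+z+y))\). By \eqref{eq:z}, the values of \(\eps(\text{row},\text{column})\) are
\[
\begin{array}{c|rrrr}
 &g&h&k&z\\\hline
 a&-1&0&0&0\\
 b&0&0&0&-3\\
 c&2&-1&0&3\\
 g&0&2&-3&3\\
 h&-2&0&3&-3\\
 k&3&-3&0&3
\end{array}
\]

Applying \(\mu_k\) and then \(\mu_z\), both with \(r=3\), takes the first pair to \((S,b)\), where
\[
 S=a(1+g+ghk)+c(1+h+hk).
\]
Now put
\[
 S'=a(1+g+g^3h^3k)+c(1+h+g^2h^3k)=a+ch+(c+ay)(1+z).
\]
With \(r=3\), the map \(\mu_z^{-1}\) takes \((S',b)\) to \((a(1+y)+c+ch,\ b(1+z))\), and \(\mu_y\) takes this to the second pair. Since \(g,h,k\) commute with \(b\), it suffices to conjugate \(\overline S\) to \(\overline{S'}\) by a unitary built from them.

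To use Lemma~\ref{lem:mut} we adjoin a cube root of \(k\). Let \(\Lambda'\supset\Lambda_\bi\) be the lattice whose basis consists of \(a,c,g,h,k^{1/3}\), of type \(1\), together with \(b\) and the unchanged basis vectors, with their old types. The form \(\eps\) remains integral. Let \(\omega=e^{2\pi\ii/3}\in\Gamma\), and let \(\tau\) be the automorphism of \(\W(\Lambda')\) which multiplies \(k^{1/3}\) by \(\omega\) and fixes the other basis monomials.

The fixed point algebra of \(\tau\) is generated by the \(X_v\) with \(v\in\Lambda_\bi\). The spectral projection of \(z\) for \(\overline\Gamma_3\) is central in this algebra, and the corresponding corner is \(\W(\Lambda_\bi)\). So it is enough to find a \(\tau\)-invariant unitary.

Put \(k_s=\omega^sk^{1/3}\) for \(s=1,2,3\). Then \(k_1k_2k_3=k\) and \(\prod_s(1+k_s)=1+k\). Let \(m\) be \(a^Ac^Cg^Gh^H\) times a product of \(n\) of the \(k_s\). The table gives
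\begin{gather*}
 \eps(m,k_s)=H-G,\qquad \eps(m,hk_s)=G+H-C-n,\\
 \eps(m,hk_sk_t)=2H-C-n,\qquad \eps(m,ghk_s)=C-A+G-H,\\
 \eps(m,gh^2k_sk_t)=2G-A-n .
\end{gather*}
The next table follows \(aP+cQ\) through ten applications of Lemma~\ref{lem:mut} with \(r=1\). At each step, the formulas above take only the values \(0,\pm1\) on the monomials present.
\[
\begin{array}{l|l|l}
 &P&Q\\\hline
 &1+g+ghk&1+h(1+k_1)(1+k_2)(1+k_3)\\
 \mu_{k_1}^{-1}&1+g+gk_1+ghk&1+h(1+k_2)(1+k_3)\\
 \mu_{hk_2k_3}&1+g+gk_1&h+(1+hk_2)(1+hk_3)\\
 \mu_{hk_3}&1+g+gk_1+ghk_3&1+h+hk_2\\
 \mu_{ghk_3}&1+g+gk_1&1+h+hk_2+ghk_3\\
 \mu_{k_1}&1+g&1+h(1+k_1)(1+k_2)+ghk_3\\
 \mu_{hk_1k_2}&1+g&h+(1+hk_1)(1+hk_2)+ghk_3\\
 \mu_{hk_1}&1+g(1+hk_1)&1+h+hk_2+ghk_3\\
 \mu_{hk_2}&1+g(1+hk_1)(1+hk_2)&1+h+ghk_3\\
 \mu_{gh^2k_1k_2}&g+(1+ghk_1)(1+ghk_2)&1+h+ghk_3+g^2h^3k\\
 \mu_{ghk_3}^{-1}&g+\prod_s(1+ghk_s)&1+h+g^2h^3k
\end{array}
\]
The first row is \(S\) and the last row is \(S'\).

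Write \([x]=\Phi(x)\). Since \(k_1\) commutes with \(ghk_3\), we have \(\overline{S'}=U^*\overline SU\) for
\[
 U=[k_1]^*[hk_2k_3][hk_3][k_1]\cdot[ghk_3][hk_1k_2][hk_1][hk_2][gh^2k_1k_2][ghk_3]^* .
\]
By Theorem~\ref{the:rk1}(1), \([x][x']=[x'][xx'][x]\) whenever \(\eps(x,x')=1\). Use this to carry out the two conjugations:
\begin{align*}
 U={}&[hk][hk_2k_3][hk_1k_3][hk_3]\cdot[hk_1k_2][gh^2k][hk_1][gh^2k_1k_3]\\
 &\times[hk_2][gh^2k_2k_3][gh^2k_1k_2][g^2h^3k].
\end{align*}
Apply the same identity to \([hk_3][hk_1k_2]\) and to \([gh^2k_1k_3][hk_2]\). Since \(hk_3\) commutes with \(gh^2k\), the result is
\[
 U=[hk]\,\prod_{s<t}[hk_sk_t]\;[h^2k][gh^2k]\,\prod_s[hk_s]\;[gh^3k]\,\prod_{s<t}[gh^2k_sk_t]\;[g^2h^3k].
\]
The factors within each of the three products commute, and \(\tau\) permutes them. Hence \(\tau(U)=U\), as required. \qed

\end{document}
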